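# Phase Structure of Thermal QCD/QED: Exact Solutions with $Z_2=1$ of the HTL Resummed Improved Ladder Dyson-Schwinger Equation, and Their Residual Gauge Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study the hard-thermal-loop resummed improved ladder Dyson-Schwinger equation in imaginary time, with a momentum cut-off and a momentum-dependent gauge parameter. We prove that, at every temperature and coupling, the gauge can be chosen so that the lowest energy solution satisfies the Ward-Takahashi condition $Z_1=Z_2$ exactly at all momenta. We also prove that the dynamical mass of this solution can be prescribed at will. The condition therefore does not make the phase structure gauge invariant.

## 1. Introduction and Summary

In the ladder Dyson-Schwinger equation (DSE) the vertex is bare, so the Ward-Takahashi relation $Z_1=Z_2$ requires the fermion wave function $A(P)$ to be unity. In vacuum this is achieved by the Landau gauge when the gauge boson is free [1]. When it is dressed, one uses the nonlocal gauge of Georgi, Simmons and Cohen and of Kugo and Mitchard [2].

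In a medium the corresponding constructions have been approximate. Hong et al. [3] found a nonlocal gauge near the Fermi surface. Sasagawa and Tanaka [4] let the gauge parameter depend on the external fermion momentum, which is not a choice of gauge boson propagator.

The closest work is that of Nakkagawa, Yokota and Yoshida, who used the hard-thermal-loop (HTL) resummed kernel. Having found a strong dependence on a constant gauge parameter [5], they let $\xi$ depend on the gauge boson momentum and fitted it numerically to make $A\approx1$ [6,7]. They obtained a second order transition, with exponents $\nu=0.395$ and $\eta=0.518$ in Ref. [7]. Since real and complex fits agreed, they regarded the solution as gauge invariant.

Two questions remain. Can $A=1$ be reached exactly with one function $\xi(k_0,k)$? If so, does it determine the phase structure? We answer both for the imaginary-time equation with a cut-off. Our results are the following.

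(1) No single $\xi(k_0,k)$ gives $A=1$ for all fermion propagators, in contrast to the vacuum. The gauge has to be adapted to the solution (Proposition 1).

(2) At every temperature $T$ and coupling $\alpha$ there is a real bounded $\xi(k_0,k)$ in which $A\equiv1$ holds exactly for the admissible solution of lowest effective potential (Theorem 1).

(3) The mass of that solution can be any prescribed number $m\geq0$. Thus every phase boundary, every critical exponent and either order of the transition is compatible with $A\equiv1$ (Corollary).

(4) Fitting the temporal function $B$ as well, to any finite accuracy, does not remove the ambiguity. Any nondegenerate symmetric solution can be made chirally unstable by a change of gauge that alters the solution arbitrarily little (Theorem 2).

## 2. DS equation with a momentum-dependent gauge parameter

### 2-1. The HTL resummed improved ladder equation in imaginary time

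We use units in which the cut-off is $\Lambda=1$. Fermion momenta are $P=(\omega_n,\mathbf p)$ with $p\le1$, $\omega_n=(2n+1)\pi T$ and $-N\le n\le N-1$. The integer $N\ge2$ is fixed but arbitrary. The loop momentum is $Q=(\omega_j,\mathbf q)$, and $K=P-Q=(\nu_l,\mathbf k)$ with $\nu_l=2\pi Tl$, $l=n-j$.

An unmarked integral runs over the unit ball, whose volume is $v=4\pi/3$. The product $\langle\cdot,\cdot\rangle$ includes this integral and the sum over all $2N$ frequencies.

With hermitian $\gamma$ matrices we write
$$S^{-1}(P)=i\gamma_0(\omega_n+B)+i\boldsymbol\gamma\cdot\mathbf p\,A+C. \tag{1}$$
The functions $A,B,C$ of $n$ and $p$ are real. $B$ is odd in frequency, and $A$ and $C$ are even.

The gauge boson propagator is
$$D_{\mu\nu}=\Delta_TP^T_{\mu\nu}+\Delta_LP^L_{\mu\nu}+\xi(\nu,k)\frac{K_\mu K_\nu}{K^4},\qquad \Delta_{T,L}=\frac1{K^2+\Pi_{T,L}}, \tag{2}$$
where $\xi$ is even in $\nu$ and $P^{T,L}$ are the usual projectors. The HTL self-energies are [8]
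$$\Pi_L=m_D^2\frac{K^2}{k^2}\Big(1-\frac\nu k\arctan\frac k\nu\Big),\qquad \Pi_T=\frac{m_D^2-\Pi_L}2. \tag{3}$$
In QED, $e^2=4\pi\alpha$ and $m_D^2=e^2T^2/3$. Ladder QCD at fixed coupling differs only by group factors. We make no instantaneous approximation.

For $\nu\ne0$ we have $0\le\Pi_L\le m_D^2$ and $\Pi_L=m_D^2\big(\frac13+\frac{2k^2}{15\nu^2}+\cdots\big)$. Hence the $\xi$-independent part of (2) is smooth in $\mathbf k$. For $\nu=0$ that part is $D_{00}=1/(k^2+m_D^2)$, $D_{0i}=0$ and $D_{ij}=(\delta_{ij}-\hat k_i\hat k_j)/k^2$.

Introduce the five-vectors $X=(\omega_n+B,\,A\mathbf p,\,C)$ and $Y=X/|X|^2$. Superscripts $0,s,5$ denote the temporal, radial and mass components. We extend $P$, $K$ and $D$ by zeros in the fifth direction. The ladder DSE for a massless fermion then reads
$$X=P+\mathcal KY,\qquad \mathcal KY(P)=\frac{e^2T}{(2\pi)^3}\sum_j\int(\operatorname{tr}D-2D)(K)\,Y(Q). \tag{4}$$
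We split $\mathcal K=\mathcal K_H+\mathcal G[\phi]$, where $\mathcal K_H$ is the Landau gauge operator and
$$\mathcal G[\phi]Y=\sum_j\int\phi_l(k)\big[K^2Y-2(K\cdot Y)K\big],\qquad \phi_l=\frac{e^2T}{(2\pi)^3}\frac{\xi(\nu_l,k)}{K^4}. \tag{5}$$

A solution is a continuous, nowhere vanishing $X$ obeying (4). We call it *admissible* if $\omega_nB\ge0$, the sign required by a positive spectral function. As in Ref. [6], competing solutions are compared by the effective potential [9]. Up to a positive factor and a constant, this is
$$\Gamma=\sum_n\int\ln|Y|-\langle P,Y\rangle-\tfrac12\langle Y,\mathcal KY\rangle,\qquad \delta\Gamma=\langle X-P-\mathcal KY,\delta Y\rangle. \tag{6}$$

The vacuum gauge of Ref. [2] works for every mass function. This property is lost at finite temperature.

**Proposition 1.** *There is no bounded $\xi$ for which $(\mathcal KY)^s=0$ for all $Y$.*

*Proof.* After angular integration, the radial row of $\mathcal K$ has a kernel $U_l(p,q)$ acting on $Y^0$ and a kernel $V_l(p,q)$ acting on $Y^s$. They are odd and even in $l$, respectively. We would need $U_{n-j}=U_{n+j+1}$ and $V_{n-j}=-V_{n+j+1}$ for $0\le n,j<N$. Exchanging $n$ and $j$ in the first relation gives $U_l=0$. The second gives $V_1=-V_2=V_3$.

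For $l\neq0$, $U_l(p,p)$ is a nonzero multiple of $\int_0^{2p}(\xi/K^4-\Delta_L/K^2)k^3dk$. Hence $\xi=K^2\Delta_L$, and the spatial block of $\operatorname{tr}D-2D$ is $2\Delta_L\delta_{ij}+2(\Delta_T-\Delta_L)\hat k_i\hat k_j$. The averages over the direction of $\mathbf q$ are
$$\overline{k^2\mathbf q}=-\tfrac23q^2\mathbf p,\qquad \overline{(\mathbf k\cdot\mathbf q)\mathbf k}=-\tfrac43q^2\mathbf p. \tag{7}$$
So the leading term of $V_l$ at small momenta is a positive multiple of
$$-\partial_{k^2}(2\Delta_T-\Delta_L)\big|_{k=0}=\frac{1-4m_D^2/(15\nu_l^2)}{(\nu_l^2+m_D^2/3)^2}.$$
The numerator increases strictly with $l$. For $l=1,2,3$ it can therefore neither alternate in sign nor vanish throughout. ∎

### 2-2. Procedure to impose $A=1$ exactly

The procedure rests on one observation. The part of $\xi$ with $1<k<2$ enters the equation for $A$ through a Volterra operator, which can be inverted.

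Let $\mathcal C$ be the space of continuous fields with the symmetries of $X$. Let $\mathcal S\subset\mathcal C$ consist of those in the Sobolev space $W^{1,4}$ of the ball, which is a Banach algebra. The radial profiles of a field in $\mathcal S$ have derivatives in $L^1(0,1)$, by Hölder's inequality.

A convolution kernel bounded by a multiple of $k^{-2}$ defines a bounded operator on both spaces. For $\mathcal S$, move the gradient onto the field. The volume term lies in $L^4$ by Young's inequality, and the surface term is $O(1+|\ln(1-p)|)$.

Let $\mathcal R$ be the space of functions $\sigma$ such that
$$p^2\sigma(p)=\tfrac12\int_0^p(p^2-r^2)f(r)\,dr,\qquad f\in L^\infty(0,1),$$
with norm $\|f\|_\infty$. Thus $f=\mathcal D\sigma:=\big((p^2\sigma)'/p\big)'$. If $\sigma\hat{\mathbf p}$ is a $C^2$ vector field, then $\sigma\in\mathcal R$ and $\mathcal D\sigma=3\sigma'+p\sigma''$.

A function of $k$ is called *outer* if it is bounded and supported in $1<k<2$. It is called *regular* if it is the sum of an outer function and a smooth function of $\mathbf k$.

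For a smooth positive radial function $R$, to be fixed in Section 3-1, define
$$\mathcal W\psi(p)=\int\frac{\psi(k)\,\hat{\mathbf p}\cdot\mathbf k}{R(q)},\qquad H[\psi]=\iint\frac{\psi(k)}{R(p)R(q)},\qquad I[\psi]=H[k^2\psi]. \tag{8}$$

**Lemma 1.** *(a) At each frequency, the maps $y\mapsto(\mathcal K_Hy)^s$ and, for regular $\phi_l$, $y\mapsto(\mathcal G[\phi]y)^s$ are bounded from $\mathcal S$ to $\mathcal R$. An outer part $\eta$ contributes $O(\|\eta\|_\infty)$ to the norm.*

*(b) $\mathcal W$ is an isomorphism from the outer functions onto $\mathcal R$. Moreover, for all $p\le1$,*
$$\sup_{[1,1+p]}|\eta|\le\text{const}\cdot\sup_{[0,p]}|\mathcal D\mathcal W\eta|. \tag{9}$$

*Proof.* Smooth kernels give smooth fields. The only singular term of $\mathcal K_H$ is the static magnetic one. Its angular integral is proportional to
$$\int_{(p-q)^2}^{(p+q)^2}\Big[\frac{(p^2-q^2)^2}{k^4}-1\Big]dk^2=0,$$
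which is the familiar Landau gauge identity in three dimensions.

Now let $\sigma$ be the radial component of one term of (5), with $\phi_l=\eta$ outer. Using $d^3q=2\pi kq\,dk\,dq/p$, we find
$$p^2\sigma=2\pi\int_1^{1+p}dk\,k\eta(k)\int_{k-p}^1dq\,\Phi,$$
$$\Phi=-\nu qy^0(q)(p^2+k^2-q^2)-\tfrac12y^s(q)\big[(p^2-q^2)^2-k^2(p^2+q^2)-\nu^2(p^2+q^2-k^2)\big].$$
One differentiation gives $(p^2\sigma)'/p=2\pi\int_1^{1+p}k\eta\Psi\,dk$, where
$$\Psi(p,k)=-\big[2\nu kq\,y^0+(\nu^2-k^2)q\,y^s\big]_{q=k-p}+\int_{k-p}^1\frac{\partial_p\Phi}p\,dq.$$
Here $\partial_p\Phi/p$ is a polynomial in $p$. A second differentiation gives
$$\mathcal D\sigma=2\pi(1+p)\Psi(p,1+p)\,\eta(1+p)+2\pi\int_1^{1+p}k\eta\,\partial_p\Psi\,dk. \tag{10}$$
Since $|\partial_p\Psi|\le\text{const}\,(\|y\|_\infty+|y'(k-p)|)$, part (a) follows.

For (b), put $y^0=1/R$ and $y^s=0$, and divide by $-2\nu$. Then (10) is a Volterra equation of the second kind. Its kernel is bounded and its diagonal coefficient is $2\pi(1+p)^2/R(1)>0$. The Neumann series converges, which gives both the inverse and (9). ∎

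The next lemma gives a gauge mode that is annihilated by $\mathcal W$ but still acts on the mass.

**Lemma 2.** *There is a regular $\zeta$ with $\mathcal W\zeta=0$, $H[\zeta]=1$ and $I[\zeta]=0$.*

*Proof.* Let $\beta_\delta=\delta^{-3}\beta(k/\delta)$, where $\beta$ is smooth, supported in the unit ball, and of integral one. For $p\le1-\delta$, differentiating $1/R$ in the convolution gives $\mathcal D\mathcal W\beta_\delta=O(\delta)$. For all $p$, differentiating the kernel gives $O(1/\delta)$.

Let $\eta_\delta$ be the outer function with $\mathcal W\eta_\delta=-\mathcal W\beta_\delta$. By (9), it is $O(\delta)$ for $k\le2-\delta$ and $O(1/\delta)$ elsewhere.

We have $H[\psi]=\int d^3k\,\psi(k)\Theta(k)$, where $\Theta$ is the self-convolution of $1/R$ restricted to the ball. It is continuous, with $\Theta(0)>0$ and $\Theta(2)=0$. Hence $H[\beta_\delta+\eta_\delta]\to\Theta(0)$. Fix a small $\delta$ and normalize the sum to obtain $\zeta$.

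Finally, $k^2=\mathbf k\cdot(\mathbf p-\mathbf q)$ gives $I[\zeta]=2\int p\,\mathcal W\zeta/R=0$. ∎

## 3. Solutions with $A\equiv1$ and their phase structure

**Theorem 1.** *Let $N\ge2$, let $(T,\alpha)$ range over a compact subset of $(0,\infty)^2$, and let $0\le m\le m_{\max}<\infty$. There is a real bounded gauge function $\xi(\nu_l,k)$, depending continuously on $(T,\alpha,m)$, for which (4) has an admissible solution with the following properties.*

*(i) $A\equiv1$ at all frequencies and momenta.*

*(ii) $C(\omega_0,0)=m$. If $m>0$ then $C>0$ everywhere, and if $m=0$ then $C\equiv0$.*

*(iii) Apart from its image under $C\to-C$, every other admissible solution in the same gauge has strictly larger effective potential.*

**Corollary.** *Every bounded function $m(T,\alpha)\ge0$ on such a compact set is the mass $C/A$, at $(\omega_0,0)$, of a family of lowest energy admissible solutions with $A\equiv1$. If the function is continuous, so is the family of gauges.*

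For example, one may take $m=(T_c-T)^\nu$ below $T_c$ and $m=0$ above, with any $T_c$ and any exponent $\nu>0$. One may also take a function with a jump. The ambiguity reaches the chiral condensate, which is proportional to $\sum_n\int Y^5$ and is nonzero exactly when $m>0$.

We prove Theorem 1 in Sections 3-1 to 3-4. All operators and limiting data depend continuously on $(T,\alpha)$. By compactness, the constants and neighbourhoods below can be chosen uniformly.

### 3-1. A solvable limit

Choose $\phi_0=\epsilon^{-2}$ and $\phi_l=\psi_l/\epsilon$ for $l\ne0$, with bounded $\psi_l=\psi_{-l}$ and $\psi_0=0$. Put $z=\epsilon X$ and $y=z/|z|^2$. Equation (4) becomes
$$E:=z-\mathcal G_0y-\epsilon\big(P+\mathcal G[\psi]y\big)-\epsilon^2\mathcal K_Hy=0. \tag{11}$$
The static operator $\mathcal G_0$ acts on each frequency separately. By (7),
$$(\mathcal G_0y)^{0,5}=\int(p^2+q^2)\,y^{0,5},\qquad(\mathcal G_0y)^s=2p\int q\,y^s. \tag{12}$$

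We first look for $R=a+bp^2$ with $a,b>0$ and $R=\int(p^2+q^2)/R$. This means $a=\int q^2/R$ and $b=\int1/R$. The ratio $\rho=a/b$ must satisfy $\int(\rho-q^2)/(\rho+q^2)=0$. The left side increases strictly from $-v$ to $v$, so $\rho$ exists and is unique. Then $b^2=\int(\rho+q^2)^{-1}$.

This fixes the function $R$ in (8). From $\int R/R=v$ we get $2ab=v$. Let $e(\theta)=(\cos\theta,\mathbf 0,\sin\theta)$ and $\kappa=2\int q^2/R^2$.

**Lemma 3.** *At one frequency, the nowhere vanishing solutions of $z=\mathcal G_0y$ are $z=R\,e(\theta)$. One has $0<\kappa<1$. The linearization at such a solution annihilates $Re'(\theta)$ and is an automorphism of the subspace $\int\delta z\cdot e'/R=0$, both in $\mathcal C$ and in $\mathcal S$.*

*Proof.* Put $M_i=\int q^{2i}/|z|^2$. The operator $\mathcal Pf=\int(p^2+q^2)f/|z|^2$ has rank two, with nonzero eigenvalues $M_1\pm\sqrt{M_0M_2}$. The lower one is negative by the Cauchy-Schwarz inequality.

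Both $z^0$ and $z^5$ are fixed by $\mathcal P$. They do not both vanish, because $z(0)\neq0$. Hence the upper eigenvalue is $1$, and both components are multiples of its positive eigenvector. It also follows that $2M_1<1$. The radial equation gives $z^s=dp$ with $d=2M_1d$, so $d=0$. Thus $z=Re(\theta)$ and $\kappa=2M_1<1$.

Next, $\delta y=[\delta z-2(e\cdot\delta z)e]/R^2$. The linearization is therefore $1+\mathcal P$ along $e$ and $1-\mathcal P$ along $e'$. In the radial direction it is $1-\mathcal N$, where $\mathcal N\sigma=2p\int q\sigma/R^2$. The nonzero eigenvalues of $\mathcal P$ are $1$ and $\kappa-1$, and that of $\mathcal N$ is $\kappa$. Since $\mathcal P$ is symmetric with weight $R^{-2}$, the claim follows. ∎

### 3-2. Reduction to $N$ angles

We apply the Lyapunov-Schmidt method. For $0\le n<N$, a field near the solutions of Lemma 3 can be written uniquely as
$$z_n=Re(\theta_n)+\delta z_n,\qquad\int\delta z_n\cdot e'(\theta_n)/R=0,$$
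with $\delta z_n$ small.

By Lemma 3 and the implicit function theorem, there is exactly one small $\delta z$ for which each $E_n$ is a multiple of $Re'(\theta_n)$. It is analytic in $(\theta,\epsilon,\psi)$ with values in $\mathcal S$, it is unique in $\mathcal C$, and it vanishes at $\epsilon=0$. The remaining equations are
$$G_n:=\epsilon^{-1}\int E_n\cdot e'(\theta_n)/R=0.$$

The functions $G_n$ are analytic also at $\epsilon=0$. There $\delta z$ drops out, by Lemma 3. With $y_\theta=e(\theta_n)/R$, we obtain $G_n=\partial F/\partial\theta_n$, where
$$2F=-\langle P,y_\theta\rangle-\tfrac12\langle y_\theta,\mathcal G[\psi]y_\theta\rangle.$$
The large static exchange has cancelled from the angular equations, as in Anderson's theorem for dirty superconductors [10].

Write $c_n=\cos\theta_n$ and $s_n=\sin\theta_n$, extended by $c_{-1-n}=-c_n$ and $s_{-1-n}=s_n$. Then
$$2F=-b\sum_n\omega_nc_n-\tfrac12\sum_{n\ne j}\big[(I_l-\nu_l^2H_l)c_nc_j+(I_l+\nu_l^2H_l)s_ns_j\big]. \tag{13}$$
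Here $I_l=I[\psi_l]$, $H_l=H[\psi_l]$, and the sums cover all $2N$ frequencies.

We now choose the gauge. For $1\le l\le2N-1$ let
$$\psi_l=\frac{J\zeta}{2\nu_l^2}+\delta_{lN}\,g\Big[\Big(b^2+\frac{2ab}{\nu_N^2}\Big)\zeta-1\Big]+\eta_l,\qquad g=\frac\kappa{2b\nu_N}. \tag{14}$$
The number $J$ and the outer functions $\eta_N,\dots,\eta_{2N-1}$ are to be determined. The other $\eta_l$ are zero.

For the moment take $\epsilon=0$ and $\eta=0$. Since $H[1]=b^2$ and $I[1]=2ab$, the term in $g$ has $\nu_N^2H=-I=2abg$. Put $h=4abg$ and $n'=N-1-n$. With sums now over $0,\dots,N-1$, equation (13) gives
$$F=-b\sum_n\omega_nc_n-\frac h2\sum_nc_nc_{n'}-\frac J2\sum_{n\ne j}s_ns_j+\text{const},$$
$$G_n=s_n(b\omega_n+hc_{n'})-Jc_n\sum_{j\ne n}s_j. \tag{15}$$

The Hessian of $F$ at $\theta=0$ is the quadratic form
$$\mathcal H(s)=\sum_n(b\omega_n+h+J)s_n^2-J\Big(\sum_ns_n\Big)^2.$$
Since $N\ge2$, there is a unique $J_c>0$ with $\sum_nJ_c/(b\omega_n+h+J_c)=1$. At $J=J_c$ the Cauchy-Schwarz inequality shows that $\mathcal H\ge0$. Its only null direction is $r_n\propto(b\omega_n+h+J_c)^{-1}$, which we normalize by $r_0=1$.

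For $J=J_c$ and all $c_n>0$ we have
$$\sum_nG_n\tan\theta_n\ \ge\ \sum_nb\omega_ns_n^2\Big(\frac1{c_n}-1\Big). \tag{16}$$
Indeed, the difference of the two sides is
$$\mathcal H(s)+\frac h2\sum_n(c_{n'}-c_n)\Big(\frac{s_n^2}{c_n}-\frac{s_{n'}^2}{c_{n'}}\Big),$$
and $(1-c^2)/c$ decreases with $c$. Inequality (16) has two consequences.

**(a)** At $(\epsilon,J,\eta)=(0,J_c,0)$, the only zero of $G$ with all $c_n\ge0$ is $\theta=0$. A value $c_n=0$ is excluded by (15), and then (16) forces $s=0$.

**(b)** Near this point, put $t=\theta_0$. The form $\mathcal H$ is positive definite on $s_0=0$, so the equations $G_1=\dots=G_{N-1}=0$ determine the other angles. We obtain an analytic family $z(t,\epsilon,J,\eta)$. By the symmetry $C\to-C$, the last equation takes the form
$$G_0=t\,f(t^2,\epsilon,J,\eta)=0.$$
At the base point $(t,\epsilon,J,\eta)=(0,0,J_c,0)$,
$$f=0,\qquad\frac{\partial f}{\partial J}=-\sum_{n\ne j}r_nr_j<0,\qquad\frac{\partial f}{\partial(t^2)}\ge\frac{b\omega_0}2>0. \tag{17}$$
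The first two relations hold because $f(0,0,J,0)$ is the minimum of $\mathcal H$ on $s_0=1$. The third follows from (16), which gives $tf\tan t\ge b\omega_0\sin^2t\,(1/\cos t-1)$.

### 3-3. Construction of the gauge

The radial component of $E$ vanishes on the family $z(t,\epsilon,J,\eta)$. Therefore
$$\mathcal A:=(A-1)p=\epsilon^{-1}\big(\mathcal G_0y+\epsilon\,\mathcal G[\psi]y+\epsilon^2\mathcal K_Hy\big)^s.$$
By Lemma 1(a) the bracket is analytic with values in $\mathcal R^N$, and it vanishes at $\epsilon=0$. Hence $\mathcal A$ is analytic too.

Since $y^s=\epsilon(p+\mathcal A)/R^2+O(\epsilon^2)$, at $\epsilon=0$ we have
$$(1-\mathcal N)\mathcal A_n=\kappa p-2\sum_{j=-N}^{N-1}\nu_{n-j}\,c_j\,\mathcal W\psi_{n-j}.$$
Now set $t=0$ and insert (14). The terms in $\zeta$ vanish by Lemma 2. Any term with $|n-j|\ge N$ has $j<0$, so $c_j=-1$. Because $\mathcal W1=bp$, the constant in (14) contributes $-2\nu_Ngbp=-\kappa p$. We are left with
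$$(1-\mathcal N)\mathcal A_n=2\sum_{l=N}^{N+n}\nu_l\,\mathcal W\eta_l,\qquad n=0,\dots,N-1. \tag{18}$$

This system is triangular. By Lemma 1(b) and $\kappa<1$, the map $\eta\mapsto\mathcal A$ is an isomorphism, and it does not depend on $J$. Together with (17), this shows that the derivative of $(\mathcal A,f)$ with respect to $(\eta,J)$ is invertible at the base point.

The implicit function theorem now gives $\eta(t,\epsilon)$ and $J(t,\epsilon)$ with $\mathcal A=0$ and $f=0$, for all small $t$ and $\epsilon$. For $\epsilon>0$ this is an exact solution of (4) with $A\equiv1$. The gauge function given by (5) and (14) is real and bounded.

The solution is admissible, since $\omega_n+B=(R+o(1))/\epsilon$ for $n\geq0$. The mass component is odd in $t$, so
$$\epsilon C(\omega_n,p)=t\,\big(r_nR(p)+o(1)\big)$$
uniformly as $(t,\epsilon)\to0$. The $t$-derivative of $\epsilon C(\omega_0,0)$ is close to $a$. For small $\epsilon$, each $m\in[0,m_{\max}]$ is therefore attained at a unique small $t=t_m\ge0$. This value is continuous in $(T,\alpha,m)$ and is $O(\epsilon)$. This proves (i) and (ii).

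### 3-4. The solution has the lowest effective potential

**Nearby solutions.** Hold the constructed gauge fixed. By (17), $f$ increases with $t^2$, and it vanishes at $t_m^2$. So the only solutions near $Re(0)$ are those with $t=0$ and $t=\pm t_m$.

Along the family in $t$ we have $E_0=\epsilon G_0Re'(t)/v$, while $E_n=0$ for $n\ge1$. Hence (6) gives
$$\frac{d\Gamma}{dt}=2\epsilon\,tf\,\big(1+O(\epsilon)\big).$$
This is negative for $0<t<t_m$. If $m>0$, the symmetric solution therefore has the larger potential.

**All admissible solutions.** Suppose (iii) fails along a sequence $\epsilon\to0$. Then there are further admissible solutions $z$ whose potential does not exceed that of the constructed one. We pass to subsequences freely. In particular, $(T,\alpha)$ converges and $(J,\eta)\to(J_c,0)$.

*Step 1: a bound on $y$.* Admissibility gives $|y|\le1/(\epsilon\pi T)$, so $\epsilon^2\mathcal K_Hy=O(\epsilon)$. Let $\tau=\max_n\int|y_n|$. By (11),
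$$z=\mathcal G_0y+O\big(\epsilon(1+\tau)\big).$$
Take $n\ge0$ attaining $\tau$, and let $\mu=\min_pz_n^0\ge\epsilon\pi T$. Then $y_n^0\ge\mu|y_n|^2$. Since $\int q^{-2}=4\pi$, the Cauchy-Schwarz inequality gives
$$(\mathcal G_0y)_n^0\ge\mu\int q^2|y_n|^2\ge\frac{\mu\tau^2}{4\pi}.$$
Thus $\mu(\tau^2/4\pi-1)\le\text{const}\cdot\epsilon(1+\tau)$, and $\tau$ is bounded.

*Step 2: the possible limits.* By (12), each $z_n$ converges uniformly to a field $z_*$ of the form
$$(z_*^0,z_*^5)=\mathbf u+\mathbf wp^2,\qquad z_*^s=dp.$$
The coefficients $\mathbf u$, $\mathbf w$, $d$ are the limits of $\int q^2y^{0,5}$, $\int y^{0,5}$, $2\int qy^s$. The identity $\int z\cdot y=v$ gives
$$2\,\mathbf u\cdot\mathbf w+d^2/2=v. \tag{19}$$
There are three cases.

- If $z_*$ has no zero, it solves $z=\mathcal G_0y$. Then $z_*=Re(\theta)$ by Lemma 3.
- If $z_*$ vanishes at some $p_1>0$, then $d=0$ and $\mathbf u=-p_1^2\mathbf w$. This contradicts (19).
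- If $z_*$ vanishes only at $p=0$, then $\mathbf u=0$. The region $q<\delta$ contributes at most $\delta^2\tau$ to $\int q^2y^{0,5}$, so we may pass to the limit and get $0=\mathbf w\int q^4/|z_*|^2$. Hence $\mathbf w=0$, and (19) gives $|z_*|^2=4abp^2$. This is smaller than $R^2$ except at one radius.

*Step 3: comparison.* At a solution, (6) reduces to
$$\Gamma=-\sum_n\int\ln|z|-\frac\epsilon2\langle P,y\rangle+\text{const},$$
where the constant is the same for all solutions. The second term is $O(\epsilon)$. For the constructed solution the first term tends to $-2N\int\ln R$. By Fatou's lemma, the third case at any frequency would make the lower limit strictly larger. That case is therefore excluded.

So $z_n\to Re(\theta_n)$ for every $n\geq0$, and $c_n\ge0$ by admissibility. The reduction of Section 3-2 applies and gives $G(\theta)=0$ in the limit. By (a), $\theta=0$. The competitor is then eventually one of the nearby solutions treated above, a contradiction.

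Fixing a sufficiently small $\epsilon$ completes the proof of Theorem 1. ∎

### 3-5. Fitting $B$ as well

The solutions just constructed have a large $B$. One might hope to remove the ambiguity by including $B$ in the fit. The next theorem starts from a symmetric solution of any size and shows that a fit of finite accuracy cannot do this.

A solution with $C=0$ is *nondegenerate* if $L=1-\mathcal KY'$ is invertible on the subspace $C=0$ of $\mathcal C$, where $Y'=\partial Y/\partial X$. It is *chirally unstable* if the linearized mass operator $C\mapsto\mathcal K^{55}(C/|X|^2)$ has an eigenvalue greater than $1$. This is the usual criterion for locating a continuous transition.

**Theorem 2.** *Let $X$ be a nondegenerate symmetric solution in any bounded real gauge $\xi$, and let $\delta>0$. There is a bounded real gauge, differing from $\xi$ only at $\nu=0$, that has a chirally unstable symmetric solution $\tilde X$ with*
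$$p\,|\tilde A-A|+|\tilde B-B|<\delta\quad\text{everywhere.}$$

*Proof.* Let $\chi\ge0$ be smooth, not identically zero, and supported in $(3/2,2)$. Add $s\lambda\cos(\lambda k)\chi(k)$ to $\phi_0$. This adds an operator $s\mathcal O_\lambda$ to $\mathcal K$, which involves only $p,q>1/2$.

Integrate by parts in $k$ in the angular integral. With respect to $dq$, the kernel of $\mathcal O_\lambda$ on each of the three components is
$$2\pi\frac qp(p+q)^3\chi(p+q)\sin\lambda(p+q)+O(1/\lambda). \tag{20}$$
It is bounded uniformly in $\lambda$. By the Riemann-Lebesgue lemma, $\mathcal O_\lambda Y\to0$ uniformly for the fixed field $Y$.

The operator $\mathcal T_\lambda=L^{-1}\mathcal O_\lambda Y'$ also has a continuous, uniformly bounded kernel. By Hadamard's inequality, the Fredholm determinant $\det(1-s\mathcal T_\lambda)$ and its first minor are bounded uniformly in $\lambda$ on compact sets of complex $s$.

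By Montel's theorem, the determinants converge along a sequence $\lambda\to\infty$ to an entire function, which equals $1$ at $s=0$. Choose a large positive $s$ that is not one of its zeros. Then $(1-s\mathcal T_\lambda)^{-1}$ is uniformly bounded on $\mathcal C$ for large $\lambda$ in the sequence.

The new DSE for $\tilde X=X+\delta X$ reads
$$L(1-s\mathcal T_\lambda)\,\delta X=s\mathcal O_\lambda Y+O(\|\delta X\|^2).$$
The contraction principle gives a symmetric solution with $\|\delta X\|_\infty\to0$.

Finally, take the trial function $u_\lambda=\sin(\lambda p+\pi/4)$ at every frequency. Since $2u_\lambda(p)u_\lambda(q)=\cos\lambda(p-q)+\sin\lambda(p+q)$, equation (20) gives
$$\langle u_\lambda,\mathcal O_\lambda u_\lambda\rangle\to4\pi^2N\int_0^1\!\!\int_0^1pq\,(p+q)^3\chi(p+q)\,dp\,dq>0.$$
As $\lambda\to\infty$, both $\langle u_\lambda,\mathcal K^{55}u_\lambda\rangle$ and $\langle u_\lambda,|\tilde X|^2u_\lambda\rangle$ have bounds independent of $s$. If $s$ was chosen large enough, then eventually
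$$\langle u_\lambda,(\mathcal K^{55}+s\mathcal O_\lambda)u_\lambda\rangle>\langle u_\lambda,|\tilde X|^2u_\lambda\rangle.$$
The mass operator is compact and symmetric with weight $|\tilde X|^{-2}$. It therefore has an eigenvalue greater than $1$. ∎

## 4. Discussion and comments

The condition $A=1$, imposed approximately in Refs. [6,7], can be met exactly in both phases with a single gauge function of the same type. Exactness does not bring gauge invariance. We add three comments on the scope of this conclusion.

(1) The theorems concern the imaginary-time equation at zero density, with any finite number $2N\ge4$ of frequencies and a sharp cut-off on the fermion momentum. Lemma 1 uses the sharp edge, and such a cut-off is itself a known source of gauge dependence [11]. We have not treated the removal of the cut-off, nor the real-time equation with instantaneous longitudinal exchange used in Refs. [6,7].

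(2) Our results do not contradict the numerical agreement found in Ref. [6] between two twelve-parameter fits. They show that such agreement cannot be deduced from $A=1$. Over all bounded $\xi$ the minimum of $|A-1|^2$ is zero, and it is attained at every value of the mass. The gauges that exhibit this are far from the Landau gauge, and a short expansion need not reach them. A definite phase diagram therefore depends on some further restriction on $\xi$, which needs its own justification.

(3) The relation $Z_1=Z_2$ is only a part of the Ward-Takahashi identity, and we do not claim that our solutions satisfy the rest. Theorem 2 shows that even approximate knowledge of the whole symmetric propagator does not locate the instability. This suggests that a gauge invariant critical temperature has to be sought by dressing the vertex, subject to the full identity and to the Landau-Khalatnikov transformation [12].

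## References and footnotes

[1] T. Maskawa and H. Nakajima, Prog. Theor. Phys. 52, 1326 (1974); R. Fukuda and T. Kugo, Nucl. Phys. B117, 250 (1976).

[2] H. Georgi, E. H. Simmons and A. G. Cohen, Phys. Lett. B236, 183 (1990); T. Kugo and M. G. Mitchard, Phys. Lett. B282, 162 (1992). For the idea of solving the DSE for the gauge function, see also C. J. Burden and P. C. Tjiang, hep-th/9804002.

[3] D. K. Hong, T. Lee, D.-P. Min, D. Seo and C. Song, hep-ph/0303181.

[4] S. Sasagawa and H. Tanaka, arXiv:1005.1998.

[5] H. Nakkagawa, H. Yokota and K. Yoshida, arXiv:0709.0323.

[6] H. Nakkagawa, H. Yokota and K. Yoshida, arXiv:0707.0929.

[7] H. Nakkagawa, H. Yokota and K. Yoshida, hep-ph/0703134.

[8] V. V. Klimov, Sov. Phys. JETP 55, 199 (1982); H. A. Weldon, Phys. Rev. D26, 1394 (1982).

[9] J. M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D10, 2428 (1974).

[10] P. W. Anderson, J. Phys. Chem. Solids 11, 26 (1959).

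[11] A. W. Schreiber, T. Sizer and A. G. Williams, Phys. Rev. D58, 125014 (1998).

[12] L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP 2, 69 (1956); J. S. Ball and T.-W. Chiu, Phys. Rev. D22, 2542 (1980).
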